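\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A short proof of the global well-posedness for the compressible
fluid model of Korteweg type}
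\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Murata and Shibata on global
strong solutions, and their decay, for the compressible fluid model of
Korteweg type in $\R^N$. The tools are the maximal $L_p$-$L_q$ regularity
of the heat equation and one energy identity in Fourier variables. The
nonlinear terms are measured on time intervals of length one, so that a
single decay exponent yields all the estimates. For small data in
$L_{q_1/2}$, the proof covers $2\le q_1\le4$, and we show that the decay
estimate of the theorem is false for the other values of $q_1$.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nsk}
\left\{
\begin{aligned}
&\pd_t\rho+\dv(\rho\bu)=0 &&\text{in $\R^N$ for $t>0$},\\
&\rho(\pd_t\bu+\bu\cdot\nabla\bu)
 -\DV(\mathbf S(\bu)+\mathbf K(\rho))+\nabla P(\rho)=0
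 &&\text{in $\R^N$ for $t>0$},\\
&(\rho,\bu)|_{t=0}=(\rho_*+\rho_0,\bu_0)&&\text{in $\R^N$}
\end{aligned}\right.
\end{equation}
for the density $\rho$ and the velocity $\bu$ of a viscous capillary
fluid. Here $\rho_*>0$ is a constant, $P\in C^\infty((0,\infty))$ is the
pressure, $\DV$ is the row-wise divergence, and
\begin{align*}
\mathbf S(\bu)&=\mu_*(\nabla\bu+(\nabla\bu)^\top)
 +(\nu_*-\mu_*)(\dv\bu)\mathbb I,\\
\mathbf K(\rho)&=\frac{\kappa_*}{2}(\Delta\rho^2-|\nabla\rho|^2)\mathbb I
 -\kappa_*\nabla\rho\otimes\nabla\rho .
\end{align*}
Our standing assumption is
\begin{equation}\label{condi}
\mu_*>0,\quad \mu_*+\nu_*>0,\quad \kappa_*>0,\quad P'(\rho_*)>0.
\end{equation}

The model goes back to Van der Waals and Korteweg, and its modern form is
due to Dunn and Serrin \cite{DS}. Bresch, Desjardins, and Lin \cite{BDL}
studied weak solutions. Small global solutions were constructed by
Hattori and Li \cite{HL} in Sobolev spaces, by Danchin and Desjardins
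\cite{DD} in critical Besov spaces, and by Charve, Danchin, and Xu
\cite{CDX} in critical spaces of $L_q$ type. Murata and Shibata \cite{MS}
obtained global solutions with decay rates in the maximal $L_p$-$L_q$
regularity class. For related results in this class which allow
$P'(\rho_*)=0$, see Watanabe \cite{W} and Kobayashi and Murata \cite{KM}.

Our purpose is to simplify the proof of the main theorem of \cite{MS}.
That proof uses the $\mathcal R$-bounded solution operators of Saito
\cite{Sa}, expansions of the characteristic roots, and the low frequency
analysis of Kobayashi and Shibata \cite{KS}. It then estimates three
pieces of the Duhamel integral in each of three Lebesgue spaces, and
treats the weighted norms of highest order separately. Here we take the
$L_p$ norm in time only over the intervals $(t,t+1)$. In such norms no
power of $t$ is lost in the highest derivatives, and all nonlinear terms
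decay like $t^{-b}$ with $b=N/q_1+1/2$. This exponent exceeds $1$, and it
is the largest of the rates to be proved. Hence one linear estimate and
H\"older's inequality close the argument.

The devices behind the linear estimate are known. The unknown
$\bu+a\nabla\rho$, which reduces the principal part to heat equations, is
a variant of Haspot's effective velocity \cite{H}. It was used for
\eqref{nsk} in \cite{CDX} and by Song and Xu \cite{SX}. The pointwise
bound \eqref{point} and its proof by an energy identity are taken from
\cite[Section 2.2]{CDX}. Treating low frequencies by Duhamel's formula and
high frequencies by parabolic estimates with a stronger time weight
follows Danchin and Xu \cite{DX}. Shifted equations with time weights
appear in \cite{MS} and in Shibata \cite{Sh}, and the weight $e^{-|s-t|}$
is the usual one for uniformly local estimates. No result from these
papers is assumed below.

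We now fix the notation. Function spaces are over $\R^N$, and
$W^{m,k}_q=W^m_q\times(W^k_q)^N$, $\R_+=(0,\infty)$, $\jp t=1+t$. The
Fourier transform in $x$ is $\hat v=\CF v$, and
$\varphi(D)=\CF^{-1}\varphi\CF$. We write $\rho=\rho_*+\theta$,
$U=(\theta,\bu)$ and $U_0=(\rho_0,\bu_0)$. For an interval $I$, let
\begin{align*}
D_{q,p}&=B^{3-2/p}_{q,p}\times(B^{2-2/p}_{q,p})^N,\qquad
E_q(I)=L_p(I,W^{3,2}_q)\cap W^1_p(I,W^{1,0}_q),\\
X_{p,q,T}&=\{U\in E_q((0,T))\mid \rho_*/4\le\rho_*+\theta\le4\rho_*\}.
\end{align*}
For $\ell\ge0$ and a Banach space $Y$, decay is measured by
\[
[V]_{q,\ell}=\sup_{t\ge0}\jp t^\ell\|V(t)\|_{L_q},\qquad
\{V\}_{Y,\ell}=\sup_{t\ge0}\jp t^\ell\|V\|_{L_p((t,t+1),Y)} .
\]
Given $p,q_1,q_2,\tau$, we put $d(q)=N/q_1-N/(2q)$ and
\begin{align*}
\CI=\CI(U_0)&=\|U_0\|_{D_{q_1,p}}+\|U_0\|_{D_{q_2,p}}+\|U_0\|_{L_{q_1/2}},\\
\CN_0(U)&=\sum_{j=0}^1\ \sum_{q\in\{q_1,q_2,\infty\}}
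 [\nabla^jU]_{q,d(q)+j/2},\\
\CN(U)&=\CN_0(U)+\sum_{i=1}^2\Bigl(
 \|\jp t^{d(q_i)-\tau}U\|_{L_p(\R_+,W^{3,2}_{q_i})}
 +\|\jp t^{d(q_i)-\tau}\pd_tU\|_{L_p(\R_+,W^{1,0}_{q_i})}\Bigr).
\end{align*}
The main theorem reads as follows.

\begin{thm}\label{global}
Let $N\ge2$, let \eqref{condi} hold, and let
\begin{equation}\label{expo}
2<p<\infty,\quad 2\le q_1\le4,\quad q_1<2N,\quad N<q_2<\infty,\quad
\frac2p+\frac N{q_2}<1,\quad \tau>\frac1p .
\end{equation}
There are constants $\epsilon_0,L>0$ with the following property. If
$U_0\in D_{q_1,p}\cap D_{q_2,p}\cap(L_{q_1/2})^{N+1}$ and
$\CI\le\epsilon_0$, then \eqref{nsk} has a solution $(\rho_*+\theta,\bu)$
such that
\[
U=(\theta,\bu)\in X_{p,q_2,\infty},\qquad \CN(U)\le L\,\CI .
\]
For every $T>0$, it is the only solution in $X_{p,q_2,T}$.
\end{thm}

Theorem 1.1 of \cite{MS}, in the arXiv version to which we refer
throughout, is stated for $N\ge3$ and
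\begin{equation}\label{expoMS}
2<p<\infty,\quad q_1<N<q_2,\quad \frac1{q_1}=\frac1{q_2}+\frac1N,\quad
\frac2p+\frac N{q_2}<1,\quad \frac1p<\tau<\frac N{q_2}+\frac1p .
\end{equation}
In this case $d(q_2)=N/(2q_2)+1$, and $\CN(U)$ is the norm
$\CN(\theta,\bu)(\infty)$ of \cite{MS}, up to a factor of at most $2$.
The assertion there is that $\CI<\epsilon$ yields a solution in
$X_{p,q_2,\infty}$ with $\CN(U)\le L\epsilon$, where $L$ does not depend
on the small number $\epsilon$. Theorem \ref{global} contains this
assertion whenever $2\le q_1\le4$. No such restriction is listed in
\eqref{expoMS}, but the proof in \cite{MS} uses $1<q_1/2\le2$, and the
later paper \cite{KM} assumes $2<q_1\le4$ explicitly. The next theorem
shows that the restriction cannot be removed. Thus Theorem \ref{global}
covers every case in which the assertion of \cite{MS} is true.

\begin{thm}\label{sharp}
Let $N\ge3$, and let \eqref{condi} and \eqref{expoMS} hold. Suppose that
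there is a constant $L$ such that, for arbitrarily small $\epsilon>0$,
every Schwartz function $U_0$ with $\CI<\epsilon$ gives rise to a solution
$U\in X_{p,q_2,\infty}$ with $\CN(U)\le L\epsilon$. Then $2\le q_1\le4$.
\end{thm}

\begin{remark}
(1) Theorem \ref{global} needs no relation between $q_1$ and $q_2$, so it
applies in every dimension $N\ge2$. The assumption
$(\mu_*+\nu_*)^2\ne4\rho_*^3\kappa_*$ of \cite{MS} is not needed either.

(2) The proof of Theorem \ref{global} occupies Sections \ref{sec:mr} and
\ref{sec:global}. Section \ref{sec:sharp} serves only to prove Theorem
\ref{sharp}.

(3) Replacing $\rho$ by $\rho/\rho_*$ and $(\mu_*,\nu_*,\kappa_*,P)$ by
$(\mu_*/\rho_*,\nu_*/\rho_*,\rho_*\kappa_*,P(\rho_*\,\cdot)/\rho_*)$, we
may assume that $\rho_*=1$. We do so from now on, drop the asterisks, and
set $\sigma=\mu+\nu>0$ and $\gamma=P'(1)>0$.
\end{remark}

\section{Maximal $L_p$-$L_q$ regularity}\label{sec:mr}

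In this section $1<p,q<\infty$. We study the linear problem
\begin{equation}\label{lin}
\pd_tU+\CA U=F=(f,\bg)\quad\text{for $t>0$},\qquad U(0)=U_0,
\end{equation}
where
\[
\CA U=\CA_0U+(0,\gamma\nabla\theta),\qquad
\CA_0U=(\dv\bu,\ -\mu\Delta\bu-\nu\nabla\dv\bu-\kappa\nabla\Delta\theta).
\]
Let $\CA(\xi)$ be the symbol of $\CA$. For $\varphi\in C_0^\infty(\R^N)$,
the operator $S_\varphi(t)=\CF^{-1}\varphi(\xi)e^{-t\CA(\xi)}\CF$ is the
convolution with a Schwartz function depending smoothly on $t$. If
$U\in E_q((0,T))$ solves \eqref{lin}, differentiation of
$s\mapsto S_\varphi(t-s)U(s)$ gives
\begin{equation}\label{duhamel}
\varphi(D)U(t)=S_\varphi(t)U_0+\int_0^tS_\varphi(t-s)F(s)\,ds .
\end{equation}
Since $\varphi$ is arbitrary, such a solution is unique, does not depend
on $q$, and is real for real data. The same holds with $1+\CA_0$ in place
of $\CA$.

The result of this section concerns high frequencies.

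\begin{thm}\label{high}
There is $R\ge1$ with the following property. Let $U_0\in D_{q,p}$ and
$F\in L_p(\R_+,W^{1,0}_q)$, and suppose that $\hat U_0$ and $\hat F$
vanish for $|\xi|<R$. Then \eqref{lin} has a solution $U\in E_q(\R_+)$,
and for all $\ell,t\ge0$,
\[
\|U\|_{E_q((t,t+1))}\le C_\ell\jp t^{-\ell}
\bigl(\|U_0\|_{D_{q,p}}+\{F\}_{W^{1,0}_q,\ell}\bigr).
\]
\end{thm}

\subsection{Reduction to heat equations}

We quote two classical facts. The first is the maximal regularity of the
heat equation, see \cite{HP} and \cite[Section 6.1]{PS}. Let
$a\in\mathbb C$, $\operatorname{Re}a>0$ and $k\in\{0,1\}$. For
$v_0\in B^{k+2-2/p}_{q,p}$ and $h\in L_p(\R_+,W^k_q)$, the solution of
$(\pd_t+1-a\Delta)v=h$, $v(0)=v_0$, given by Duhamel's formula satisfies
\begin{equation}\label{heat}
\|\pd_tv\|_{L_p(\R_+,W^k_q)}+\|v\|_{L_p(\R_+,W^{k+2}_q)}
\le C\bigl(\|v_0\|_{B^{k+2-2/p}_{q,p}}+\|h\|_{L_p(\R_+,W^k_q)}\bigr).
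\end{equation}
The second is the trace theorem $E_q(I)\subset C(\bar I,D_{q,p})$, see
\cite[Theorem III.4.10.2]{A}. Let $p>2$ and $I=(t,t+1)$. By the embeddings
of Besov spaces, it gives
\begin{equation}\label{trace}
E_q(I)\subset C(\bar I,W^1_q),\qquad\text{and}\qquad
E_q(I)\subset C(\bar I,W^1_\infty)\quad\text{if }\ \frac2p+\frac Nq<1,
\end{equation}
with embedding constants independent of $t$.

\begin{lem}\label{shift}
For $U_0\in D_{q,p}$ and $F\in L_p(\R_+,W^{1,0}_q)$, the problem
\[
(\pd_t+1+\CA_0)U=F,\qquad U(0)=U_0
\]
has a unique solution $U=\CT(U_0,F)\in E_q(\R_+)$, and
\[
\|U\|_{E_q(\R_+)}\le
C\bigl(\|U_0\|_{D_{q,p}}+\|F\|_{L_p(\R_+,W^{1,0}_q)}\bigr).
\]
\end{lem}

\begin{proof}
Let $a,a'\in\mathbb C$ satisfy $a+a'=\sigma$ and $aa'=\kappa$. Both have
positive real part because $\sigma,\kappa>0$. Put $\bw=\bu+a\nabla\theta$,
and add $a$ times the gradient of the first equation to the second. The
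coefficient of $\nabla\Delta\theta$ becomes $a(\sigma-a)-\kappa=0$, so the
system is equivalent to
\begin{align}
(\pd_t+1)\bw-\mu\Delta\bw-(\nu-a)\nabla\dv\bw&=\bg+a\nabla f,\label{w}\\
(\pd_t+1-a\Delta)\theta&=f-\dv\bw.\label{theta}
\end{align}
The projection $Q=\nabla\Delta^{-1}\dv$ is a matrix of products of Riesz
transforms. It is bounded on the Sobolev and Besov spaces in question and
commutes with the heat semigroups. Since $\nabla\dv=\Delta Q$, equation
\eqref{w} splits into
\[
(\pd_t+1-\mu\Delta)(1-Q)\bw=(1-Q)\bg,\qquad
(\pd_t+1-a'\Delta)Q\bw=Q\bg+a\nabla f .
\]
We solve these equations by \eqref{heat} with $k=0$ and
$\bw(0)=\bu_0+a\nabla\rho_0\in(B^{2-2/p}_{q,p})^N$. Then
$f-\dv\bw\in L_p(\R_+,W^1_q)$, and we solve \eqref{theta} by \eqref{heat}
with $k=1$. The pair $U=(\theta,\bw-a\nabla\theta)$ has the required
properties. Uniqueness was noted after \eqref{duhamel}.
\end{proof}

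\subsection{A proof of Theorem \ref{high}}

The operator $\CB U=(\theta,\bu-\gamma\nabla\theta)$ is bounded on
$W^{1,0}_q$, and $\CA=1+\CA_0-\CB$. Hence we have to solve
$U=\CT(U_0,F+\CB U)$.

Let $E^R$ be the closed subspace of those $U\in E_q(\R_+)$ for which
$\hat U$ vanishes for $|\xi|<R$. If $\hat v$ vanishes for $|\xi|<R$, then
$\|v\|_{L_q}\le CR^{-1}\|\nabla v\|_{L_q}$ by Bernstein's inequality.
Therefore
\begin{equation}\label{small}
\|U\|_{L_p(\R_+,W^{1,0}_q)}+\|\CB U\|_{L_p(\R_+,W^{1,0}_q)}
\le CR^{-1}\|U\|_{E_q(\R_+)}\qquad(U\in E^R).
\end{equation}
Since $\CT$ commutes with every $\varphi(D)$, the map
$U\mapsto\CT(U_0,F+\CB U)$ sends $E^R$ into itself. By \eqref{small} it is
a contraction for large $R$. This gives the solution $U$.

Fix $t\ge0$ and let $\eta(s)=e^{-|s-t|}$. Then $\eta U\in E^R$,
$|\eta'|=\eta$ almost everywhere, and
\[
\eta U=\CT\bigl(\eta(0)U_0,\ \eta F+\CB(\eta U)+\eta'U\bigr).
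\]
We apply Lemma \ref{shift}. By \eqref{small}, the last two terms are
absorbed by the left-hand side when $R$ is large, independently of $t$.
Consequently,
\begin{align*}
\|U\|_{E_q((t,t+1))}\le C\|\eta U\|_{E_q(\R_+)}
&\le Ce^{-t}\|U_0\|_{D_{q,p}}+C\|\eta F\|_{L_p(\R_+,W^{1,0}_q)}\\
&\le Ce^{-t}\|U_0\|_{D_{q,p}}
 +C\{F\}_{W^{1,0}_q,\ell}\sum_{n=0}^\infty e^{-|n-t|}\jp n^{-\ell}.
\end{align*}
The sum is at most $C_\ell\jp t^{-\ell}$, because
$\jp t\le\jp n\jp{|n-t|}$. This proves Theorem \ref{high}. \qed

\section{Global well-posedness for \eqref{nsk} with small initial data}
\label{sec:global}

In this section we assume \eqref{expo} and set
\[
r=\frac{q_1}2\in[1,2],\qquad b=\frac N{q_1}+\frac12>1 .
\]
We have $\DV\mathbf S(\bu)=\mu\Delta\bu+\nu\nabla\dv\bu$ and
$\DV\mathbf K(\rho)=\kappa\rho\nabla\Delta\rho$. After division of the
momentum equation by $\rho=1+\theta$, problem \eqref{nsk} therefore
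becomes
\begin{equation}\label{nonlin}
\pd_tU+\CA U=G(U)=(f(U),\bg(U)),\qquad U(0)=U_0,
\end{equation}
where
\begin{align*}
f(U)&=-\theta\dv\bu-\bu\cdot\nabla\theta,\\
\bg(U)&=-\bu\cdot\nabla\bu
 -\frac{\theta}{1+\theta}(\mu\Delta\bu+\nu\nabla\dv\bu)
 -\Bigl(\frac{P'(1+\theta)}{1+\theta}-P'(1)\Bigr)\nabla\theta .
\end{align*}
Let $\CY$ be the Banach space of real functions $U$ which belong to
$E_{q_1}((0,T))\cap E_{q_2}((0,T))$ for all $T<\infty$ and have finite norm
\[
\|U\|_\CY=\CN_0(U)+\sum_{i=1}^2\Bigl(
\{(\nabla^2U,\nabla^3\theta)\}_{L_{q_i},d(q_i)+1/2}
+\{\pd_tU\}_{W^{1,0}_{q_i},d(q_i)+1/2}\Bigr).
\]
All decay exponents in this norm lie in $[0,b]$. For the right-hand sides
we use the norm
\[
\|F\|_\CZ=\{F\}_{L_r,b}+\{F\}_{W^{1,0}_{q_1},b}+\{F\}_{W^{1,0}_{q_2},b}.
\]

\subsection{Decay property of solutions to the linearized problem}

\begin{thm}\label{decay}
For real $U_0$ and $F$ with $\CI+\|F\|_\CZ<\infty$, problem \eqref{lin}
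has a unique solution $U\in\CY$, and
\[
\|U\|_\CY\le C_1(\CI+\|F\|_\CZ).
\]
\end{thm}

For the low frequencies we need the following lemma.

\begin{lem}\label{low}
Let $\varphi\in C_0^\infty(\R^N)$, $2\le q\le\infty$ and $j=0,1,2,\dots$.
Then
\[
\|\nabla^jS_\varphi(t)V\|_{L_q}\le C\jp t^{-d(q)-j/2}\|V\|_{L_r}
\qquad(t\ge0).
\]
\end{lem}

\begin{proof}
Let $0\ne\xi\in\operatorname{supp}\varphi$, and let
$\hat U=(\hat\theta,\hat\bu)$ solve $\hat U'+\CA(\xi)\hat U=0$. The
component of $\hat\bu$ orthogonal to $\xi$ is $e^{-\mu|\xi|^2t}$ times its
initial value. With $z=i\xi\cdot\hat\bu/|\xi|$ and
$\omega=\gamma+\kappa|\xi|^2$, the remaining equations are
\begin{equation}\label{ode}
\hat\theta'=-|\xi|z,\qquad z'=-\sigma|\xi|^2z+\omega|\xi|\hat\theta .
\end{equation}
They give $(z-\sigma|\xi|\hat\theta)'=\omega|\xi|\hat\theta$. Hence
\[
\CE=|z|^2+\bigl|z-\sigma|\xi|\hat\theta\bigr|^2+2\omega|\hat\theta|^2
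\quad\text{satisfies}\quad
\CE'=-2\sigma|\xi|^2\bigl(|z|^2+\omega|\hat\theta|^2\bigr).
\]
Since $\gamma>0$ and $\xi$ is bounded, both $\CE$ and
$|z|^2+\omega|\hat\theta|^2$ are comparable to $|z|^2+|\hat\theta|^2$.
Thus, for some $c>0$,
\begin{equation}\label{point}
|e^{-t\CA(\xi)}|\le Ce^{-c|\xi|^2t}
\qquad(\xi\in\operatorname{supp}\varphi,\ t\ge0).
\end{equation}
Let $1/m=1/r-1/q$, so that $N/(2m)=d(q)$. As $1\le r\le2\le q$, the
Hausdorff--Young and H\"older inequalities yield
\[
\|\nabla^jS_\varphi(t)V\|_{L_q}
\le C\bigl\||\xi|^je^{-c|\xi|^2t}\varphi\bigr\|_{L_m}\|\hat V\|_{L_{r'}}
\le C\jp t^{-N/(2m)-j/2}\|V\|_{L_r},
\]
where $r'$ is the dual exponent of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Put $M=\CI+\|F\|_\CZ$. Take $R$ so large that Theorem \ref{high} holds for
both $q_1$ and $q_2$, and fix $\varphi\in C_0^\infty(\R^N)$ with
$\varphi=1$ for $|\xi|\le R$. We construct $U$ as a sum $U^\infty+U^0$.
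It is then unique and real by \eqref{duhamel}.

\emph{High frequencies.} Since $b>1$, we have
$F\in L_p(\R_+,W^{1,0}_{q_i})$. Theorem \ref{high} gives a solution
$U^\infty$ for the data $(1-\varphi(D))U_0$ and $(1-\varphi(D))F$, with
\[
\|U^\infty\|_{E_{q_i}((t,t+1))}\le CM\jp t^{-b}\qquad(i=1,2).
\]
By \eqref{trace}, the same bound holds for $\|U^\infty(t)\|_{W^1_q}$,
$q\in\{q_1,q_2,\infty\}$. No exponent in the norm of $\CY$ exceeds $b$,
and so $\|U^\infty\|_\CY\le CM$.

\emph{Low frequencies.} Let $U^0$ be the right-hand side of
\eqref{duhamel}. It solves \eqref{lin} for the data $\varphi(D)U_0$ and
$\varphi(D)F$. For $0\le\ell\le b$, H\"older's inequality on the intervals
$(n,n+1)$ gives
\begin{equation}\label{conv}
\int_0^t\jp{t-s}^{-\ell}\|F(s)\|_{L_r}\,ds
\le CM\sum_{0\le n\le t}\jp{t-n}^{-\ell}\jp n^{-b}\le CM\jp t^{-\ell}.
\end{equation}
Indeed, the summand is at most $C\jp t^{-\ell}\jp n^{-b}$ for $n\le t/2$
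and at most $C\jp t^{-\ell}\jp{t-n}^{-b}$ for $n>t/2$, and $b>1$. We use
Lemma \ref{low} and \eqref{conv} with $\ell=d(q)$ and $\ell=d(q)+1/2$, and
obtain
\[
[U^0]_{q,d(q)}+\sum_{j=1}^3[\nabla^jU^0]_{q,d(q)+1/2}\le CM
\qquad(q\in\{q_1,q_2,\infty\}).
\]
Finally, $\pd_tU^0=\varphi(D)F-\CA U^0$ and
$\|\CA U^0\|_{W^{1,0}_q}\le C\sum_{j=1}^3\|\nabla^jU^0\|_{L_q}$. Since
$\{V\}_{L_q,\ell}\le[V]_{q,\ell}$, we conclude that $\|U^0\|_\CY\le CM$.
\end{proof}

\subsection{A proof of Theorem \ref{global}}

\noindent\textbf{The nonlinear terms.}
Write $|U|_1=|U|+|\nabla U|$. Each component of $f(U)$, $\nabla f(U)$ and
$\bg(U)$ is a finite linear combination of products of two factors. The
first factor is a component of $(U,\nabla U)$ or a smooth function of
$\theta$ vanishing at $0$. The second is a component of
$(\nabla U,\nabla^2U)$. Hence, if the density components of $U$ and $V$
are bounded by $1/2$ in modulus, we have pointwise
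\begin{equation}\label{G}
|G(U)-G(V)|+|\nabla f(U)-\nabla f(V)|
\le C\bigl(|U-V|_1|\nabla V|_1+|U|_1|\nabla(U-V)|_1\bigr).
\end{equation}
Now $1/r=2/q_1$ and $b=2d(q_1)+1/2=d(\infty)+1/2$. For any $U,V\in\CY$,
H\"older's inequality therefore gives
\begin{align*}
\bigl\{|U|_1|\nabla V|_1\bigr\}_{L_r,b}
&\le\bigl[|U|_1\bigr]_{q_1,d(q_1)}
 \bigl\{|\nabla V|_1\bigr\}_{L_{q_1},d(q_1)+1/2}
 \le C\|U\|_\CY\|V\|_\CY,\\
\bigl\{|U|_1|\nabla V|_1\bigr\}_{L_{q_i},b}
&\le\bigl[|U|_1\bigr]_{\infty,d(\infty)}
 \bigl\{|\nabla V|_1\bigr\}_{L_{q_i},1/2}
 \le C\|U\|_\CY\|V\|_\CY .
\end{align*}
Together with \eqref{G}, this shows that for
$\|U\|_\CY,\|V\|_\CY\le1/2$,
\begin{equation}\label{lip}
\|G(U)-G(V)\|_\CZ\le C_2(\|U\|_\CY+\|V\|_\CY)\|U-V\|_\CY .
\end{equation}

\medskip\noindent\textbf{Existence and decay.}
Put $\delta=2C_1\CI$, and take $\epsilon_0$ so small that $\delta\le1/4$
and $4C_1C_2\delta\le1$. For $\|U\|_\CY\le\delta$, let $\Phi(U)$ be the
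solution of \eqref{lin} with $F=G(U)$. By Theorem \ref{decay}, \eqref{lip}
and $G(0)=0$, we have on this ball
\[
\|\Phi(U)\|_\CY\le C_1\CI+C_1C_2\delta^2\le\delta,\qquad
\|\Phi(U)-\Phi(V)\|_\CY\le\tfrac12\|U-V\|_\CY .
\]
Hence $\Phi$ has a fixed point $U$. It solves \eqref{nonlin}, and
satisfies $\|U\|_\CY\le2C_1\CI$ and $|\theta|\le1/4$. Since $\tau p>1$,
\[
\|\jp t^{\ell-\tau}V\|_{L_p(\R_+,Y)}^p
\le C\sum_{n=0}^\infty\jp n^{-\tau p}\,\{V\}_{Y,\ell}^p
\le C\{V\}_{Y,\ell}^p .
\]
Applying this to $U$ and $\pd_tU$ with $\ell=d(q_i)$, we get
$\CN(U)\le C\|U\|_\CY\le L\CI$. Moreover,
$d(q_2)>1/2-N/(2q_2)>1/p$. We may thus take $\tau=d(q_2)$ in the last
display, which shows that $U\in X_{p,q_2,\infty}$.

\medskip\noindent\textbf{Uniqueness.}
Let $V\in X_{p,q_2,T}$ be another solution and let $W=U-V$. By continuity
in time, it suffices to show that $W(t_0)=0$ with $t_0<T$ implies $W=0$ on
$I=(t_0,t_0+h)$ for some $h\in(0,1)$. By \eqref{trace}, the density
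component of $V$ is bounded by $1/2$ on $I$ when $h$ is small. On $I$ we
have
\[
(\pd_t+1+\CA_0)W=\CB W+G(U)-G(V).
\]
We extend the right-hand side by zero and apply Lemma \ref{shift} on
$(t_0,\infty)$. The resulting solution coincides with $W$ on $I$. By
\eqref{trace} and \eqref{G}, the number
$K=\|W\|_{E_{q_2}(I)}+\sup_{t\in I}\|W(t)\|_{W^1_\infty}$ satisfies
\[
K\le C\|\CB W+G(U)-G(V)\|_{L_p(I,W^{1,0}_{q_2})}
\le C\bigl(h+\|V\|_{E_{q_2}(I)}+\delta\bigr)K,
\]
where $C$ is independent of $t_0$, $h$, $U$ and $V$. The factor $h$ comes
from $W(t)=\int_{t_0}^t\pd_sW\,ds$. We decrease $\epsilon_0$ so that
$C\delta\le1/2$. Then $K=0$ for small $h$, and Theorem \ref{global} is
proved. \qed

\section{Necessity of the condition $2\le q_1\le4$}\label{sec:sharp}

In this section we prove Theorem \ref{sharp}. For $q_1>4$ the obstruction
is the focusing of sound waves. It is the dual form of the diffusion wave
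phenomenon of Hoff and Zumbrun \cite{HZ}; see also \cite{KS,KT}.

\medskip\noindent\textbf{Reduction to the linear problem.}
Let $V_0$ be a real Schwartz function with $\CI(V_0)<1$, and let $V$ solve
\eqref{lin} with $F=0$ and $V(0)=V_0$. Since $N\ge3$, Section
\ref{sec:global} applies with $q_1$ replaced by $2$. For small $\epsilon$
it gives a solution $U_\epsilon$ of \eqref{nonlin} with initial value
$\epsilon V_0$. By Theorem \ref{decay} and \eqref{lip},
\[
\sup_{t\ge0}\|U_\epsilon(t)-\epsilon V(t)\|_{W^1_\infty}=O(\epsilon^2).
\]
By uniqueness, $U_\epsilon$ is the solution in the hypothesis of Theorem
\ref{sharp}. So $\CN(U_\epsilon)\le L\epsilon$, with the original $q_1$,
along a sequence $\epsilon\to0$. We divide by $\epsilon$, pass to the
limit, and use homogeneity in $V_0$. For every real Schwartz function
$V_0$, this gives
\begin{equation}\label{linest}
\|\nabla^jV(t)\|_{L_\infty}\le L\jp t^{-N/q_1-j/2}\,\CI(V_0)
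\qquad(j=0,1,\ t\ge0).
\end{equation}
Below we write $V=(\theta,\bu)$.

\medskip\noindent\textbf{The bound $q_1\ge2$.}
Let $\Gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$, and take $\theta(0)=0$
and $\bu(0)=(\Gamma_1,0,\dots,0)$. The function $\pd_2u_1-\pd_1u_2$ solves
the heat equation with coefficient $\mu$, so it equals
$\pd_2\Gamma_{1+\mu t}$. Its $L_\infty$ norm is a positive multiple of
$(1+\mu t)^{-(N+1)/2}$. Hence \eqref{linest} with $j=1$ forces $q_1\ge2$.

\medskip\noindent\textbf{The bound $q_1\le4$.}
Suppose that $r=q_1/2>2$. Let $\hat\psi\in C_0^\infty(\{1/2<|\xi|<1\})$ be
radial, nonnegative and not identically zero. For $\lambda\ge1$, put
$\psi_\lambda=\cos(\sqrt\gamma\,\lambda|D|)\psi$. Plancherel's theorem
gives $\|\psi_\lambda\|_{L_2}\le C$, and the dispersive estimate for the
wave equation \cite[Section 8.1]{BCD} gives
$\|\psi_\lambda\|_{L_\infty}\le C\lambda^{-(N-1)/2}$. Hence
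$\|\psi_\lambda\|_{L_r}\to0$ as $\lambda\to\infty$.

Take $V_0=(\psi_\lambda(\cdot/\lambda),0)$. Its Fourier transform is
supported in the unit ball and $q_2>q_1>r$, so Bernstein's inequality
gives
$\CI(V_0)\le C\|V_0\|_{L_r}=C\lambda^{N/r}\|\psi_\lambda\|_{L_r}$.
Since $2N/q_1=N/r$, estimate \eqref{linest} at $x=0$ and $t=\lambda^2$
implies
\begin{equation}\label{zero}
|\theta(0,\lambda^2)|\le C\|\psi_\lambda\|_{L_r}\to0
\qquad(\lambda\to\infty).
\end{equation}
On the other hand, \eqref{ode} with $z(0)=0$ gives
$\hat\theta(\xi,t)=k(\xi,t)\hat\theta(\xi,0)$, where for small $\xi\ne0$,
\begin{gather*}
k(\xi,t)=e^{-\sigma|\xi|^2t/2}
\Bigl(\cos\Omega t+\frac{\sigma|\xi|^2}{2\Omega}\sin\Omega t\Bigr),\\
\Omega=\sqrt{\gamma|\xi|^2+(\kappa-\sigma^2/4)|\xi|^4}
=\sqrt\gamma\,|\xi|+O(|\xi|^3).
\end{gather*}
Thus
$k(\zeta/\lambda,\lambda^2)
=e^{-\sigma|\zeta|^2/2}\cos(\sqrt\gamma\,\lambda|\zeta|)+O(\lambda^{-1})$
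uniformly for $1/2\le|\zeta|\le1$. By the Riemann--Lebesgue lemma in the
variable $|\zeta|$,
\begin{align*}
(2\pi)^N\theta(0,\lambda^2)
&=\int_{\R^N}e^{-\sigma|\zeta|^2/2}\cos^2(\sqrt\gamma\,\lambda|\zeta|)
 \,\hat\psi(\zeta)\,d\zeta+O(\lambda^{-1})\\
&\longrightarrow\frac12\int_{\R^N}e^{-\sigma|\zeta|^2/2}\hat\psi(\zeta)
 \,d\zeta>0 .
\end{align*}
This contradicts \eqref{zero}, and Theorem \ref{sharp} is proved. \qed

\end{document}
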